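# Exact generalization of Wasserstein distributionally robust optimization and its optimal radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a Wasserstein ball around the empirical distribution must be for the worst-case loss to bound the true risk, simultaneously for all decisions and with no remainder term. The losses need not be continuous, convex or bounded. We require only that the rankings they induce have finite VC dimension $V$. For every transport cost, we bound the radius by the concentration function of the sample. Under Talagrand's transport inequality, a radius of order $\sqrt{(V\log(N/V)+t)/N}$ suffices for $N$ observations and confidence $1-e^{-t}$, and it certifies all monotone law-invariant risk measures at once. Talagrand's inequality is necessary for this conclusion, and the rate is optimal for the quadratic cost. For exponents in $[1,2]$, we also identify the optimal radius for every distribution on a bounded metric space. Applications include regularized estimators, neural networks and chance constraints.

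**AMS subject classification:** 90C15, 90C17, 60E15, 68Q32

**Keywords:** Wasserstein distributionally robust optimization, radius selection, concentration of measure, VC dimension, stochastic dominance.

## 1 Introduction

Many problems in machine learning and operations research ask for a decision $\beta\in\mathcal B$ with small risk $\mathrm E_{\mathbb P}[\ell(Z;\beta)]$. The distribution $\mathbb P$ on the space $\mathcal Z$ is seen only through independent observations $Z^{(1)},\dots,Z^{(N)}$, with empirical distribution $\mathbb P_N$. The empirical risk of a decision fitted to these observations tends to understate its true risk.

**Robustness approach.** Given a cost $d\colon\mathcal Z\times\mathcal Z\to[0,\infty]$ and an exponent $r\in[1,\infty)$, let
$$\mathcal W_{d,r}(\mathbb Q,\mathbb Q')=\Big(\inf_{\pi\in\Pi(\mathbb Q,\mathbb Q')}\int d^r(z',z)\,\mathrm d\pi(z',z)\Big)^{1/r},$$
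where $\Pi$ denotes the set of couplings. Wasserstein distributionally robust optimization (WDRO) minimizes the worst-case loss
$$\mathcal S_\delta(\beta)=\sup_{\mathbb Q\in\mathfrak M(\delta)}\mathrm E_{\mathbb Q}[\ell(Z;\beta)],\qquad \mathfrak M(\delta)=\{\mathbb Q:\mathcal W_{d,r}(\mathbb Q,\mathbb P_N)\le\delta\}.$$

**Regularization approach.** Suppose that $\ell(\cdot;\beta)=\psi_\beta^r$, with $\psi_\beta\ge0$ if $r>1$, and that $|\psi_\beta(z)-\psi_\beta(Z^{(i)})|\le L_\beta\, d(z,Z^{(i)})$ for all $z$ and $i$. Chu, Lin and Toh (2024, Theorem 3.1) show that this weak Lipschitz property gives
$$\mathcal S_\delta(\beta)\le\Big(\big(\mathrm E_{\mathbb P_N}[\ell(Z;\beta)]\big)^{1/r}+L_\beta\delta\Big)^r. \tag{1}$$
They also prove equality for a wide range of models. The penalty parameter of these models is therefore a Wasserstein radius, and it remains to decide how large that radius should be.

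**Choice of the radius.** The statistical purpose of the radius is to obtain, with high probability, the *certificate*
$$\mathrm E_{\mathbb P}[\ell(Z;\beta)]\le\mathcal S_\delta(\beta)\qquad\text{for all }\beta\in\mathcal B. \tag{2}$$
Two lines of work address (2). The first makes the ball large enough to contain $\mathbb P$ (Mohajerin Esfahani and Kuhn 2018). This covers all losses, but in $\mathbb R^n$ it needs a radius of order $N^{-1/n}$.

The second obtains smaller radii from the structure of the loss. Blanchet, Kang and Murthy (2019) give an asymptotic rule of order $N^{-1/2}$. Finite-sample bounds are known for affine decision rules and related models (Shafieezadeh-Abadeh et al. 2019, Wu et al. 2022). For Lipschitz, smooth, piecewise smooth or 0–1 losses, there are bounds with an additive remainder (Gao 2023, An and Gao 2021, Yang and Gao 2022). Azizian et al. (2023) remove the remainder at radius $N^{-1/2}$ for smooth nondegenerate losses on compact domains. Le and Malick (2025) allow continuous losses, with a transport budget $\delta^r$ of order $N^{-1/2}$, that is, a radius of order $N^{-1/(2r)}$. Related recent work studies geometric bounds on $\mathcal S_\delta$ (Chu 2026) and its convergence at a fixed radius (Birrell and Shen 2026).

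In this paper, we show that a radius of order $N^{-1/2}$, up to a logarithm, requires no regularity of the loss. The radius needed for general losses is governed by the concentration of $\mathbb P$, and we prove both the sufficiency and the necessity of the relevant conditions.

Section 2 summarizes the results, and Section 3 proves them. Sections 4 and 5 give applications to loss classes and risk measures. Section 6 concludes.

**Notations.** The space $\mathcal Z$ is Polish, $\mathcal B$ is a Borel subset of a Polish space, and $\ell\colon\mathcal Z\times\mathcal B\to\mathbb R$ is Borel. The cost $d$ is Borel and vanishes on the diagonal. When we call $d$ a metric, we mean a complete metric for the topology of $\mathcal Z$. Sets defined by projection are analytic, hence measurable for completed measures. "With probability at least $p$" means on a Borel set of probability at least $p$. Suprema of expectations range over the distributions for which the expectation exists.

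We write $\ell_\beta=\ell(\cdot;\beta)$, $\mathcal W=\mathcal W_{d,r}$ and $\mathbf Z=(Z^{(1)},\dots,Z^{(N)})$. For a single loss $f$, the worst-case loss is $\mathcal S_\delta(f)$. The empirical distribution of $y\in\mathcal Z^N$ is $\mathbb P_y$. The relative entropy of $\mathbb Q$ with respect to $\mathbb P$ is $\mathrm{KL}(\mathbb Q)$. The letters $c,C$ denote positive universal constants that may change between occurrences.

## 2 Main contributions

The *ranking dimension* of a loss class is the VC dimension of the family
$$R_\beta=\{(z,z'):\ell_\beta(z')>\ell_\beta(z)\},\qquad\beta\in\mathcal B.$$
It depends only on the order of the loss values, and it is finite for the usual parametric models (Section 4). Throughout, the integer $V\ge1$ is an upper bound on it, $N\ge8V$ whenever a class is considered, $t>0$, and
$$K=t+30V\log(4N/V),\qquad \varepsilon=2V/N.$$

When $d$ is a metric, we fix a Borel set $A_0$ with $\mathbb P(A_0)\ge1/2$ and finite diameter $\rho$. Such a set always exists. For $r\in[1,2]$, the distribution $\mathbb P$ satisfies *Talagrand's inequality* $T_r(\sigma)$, where $\sigma>0$, if
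$$\mathcal W(\mathbb Q,\mathbb P)\le\sigma\sqrt{\mathrm{KL}(\mathbb Q)}\qquad\text{for all }\mathbb Q.$$
This is the distributional assumption of Gao (2023). The standard Gaussian satisfies $T_2(\sqrt2)$ in every dimension (Talagrand 1996). The inequality $T_1$ is equivalent to a sub-Gaussian tail for $d(Z,z_0)$ (Djellout et al. 2004).

**Table 1.** Informal comparison of guarantees of the form (2). Logarithms and complexity factors are omitted.

| Reference | Losses | Data | Radius | Remainder |
|---|---|---|---|---|
| Mohajerin Esfahani and Kuhn (2018) | arbitrary | light tails | $N^{-1/n}$ | none |
| Wu et al. (2022) | mainly affine rules | moments | $N^{-1/(2r)}$; $N^{-1/2}$ for certain criteria | none |
| Gao (2023) | Lipschitz or smooth | $T_r$ | $N^{-1/2}$ | $N^{-1}$ |
| Azizian et al. (2023) | smooth, nondegenerate | compact | $N^{-1/2}$ | none |
| Le and Malick (2025) | continuous, nondegenerate | compact | $N^{-1/(2r)}$ | none |
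| This paper | measurable, finite ranking dimension | $T_r$, shown necessary | $N^{-1/2}$ | none |

The assumptions in the table are not nested. For example, smoothness can replace concentration, and affine rules tolerate heavy tails. Our contributions are as follows.

- For every cost and distribution, we give a radius at which the ball contains, for each $\beta$, a distribution whose loss quantiles dominate the true ones at all levels above $2V/N$. For metric costs, a larger explicit radius gives full stochastic dominance (Theorem 3.1).
- Under $T_r(\sigma)$, the certificate (2) holds at radius $(3\sigma+\rho)\sqrt{K/N}$. For nonnegative losses, the dimension-free radius $\sigma\sqrt{2K/N}$ gives (2) up to a factor $1-2V/N$, and gives it exactly under a mild condition (Corollary 3.1).
- We prove converses (Theorem 3.3). The rate $\sqrt{K/N}$ holds for all classes if and only if $T_r$ holds. For the Euclidean quadratic cost, a radius of order $N^{-1/2}$ certifies every single loss at fixed confidence if and only if $\mathbb P$ satisfies a Poincaré inequality. On bounded spaces, we identify the optimal radius for each $\mathbb P$.
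- We show that the term $V\log(N/V)$ is necessary and that the dependence on $\rho$ cannot be deleted (Examples 3.1 and 3.2).

The usual route to (2) applies empirical process bounds to the functions $\sup_{z'}\{\ell_\beta(z')-\lambda d^r(z',\cdot)\}$. Without regularity, such suprema can destroy a VC bound (compare Montasser et al. 2019). We instead construct a small number of sets of favorable samples and use concentration to move the observed sample into each of them.

The use of concentration to perturb a sample also appears in work on data poisoning (Mahloujifar et al. 2019). Our converses are in the spirit of the characterizations of dimension-free concentration by Gozlan (2009) and Gozlan, Roberto and Samson (2015).

## 3 Theoretical analysis of the radius

For $x,y\in\mathcal Z^N$, let $c_N(y,x)=\frac1N\sum_i d^r(y_i,x_i)$. Then $\mathcal W^r(\mathbb P_y,\mathbb P_x)\le c_N(y,x)$.

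**Definition 3.1 (Concentration function).** For $s\ge0$, let
$$\Gamma_N(s)=\sup\Big\{\inf_{y\in G,\,x\in E}c_N(y,x)\ :\ \mathbb P^N(G)\,\mathbb P^N(E)\ge e^{-s}\Big\}.$$

The function $\Gamma_N$ is nondecreasing and does not involve the loss. If $\mathbb P^N(G)\ge e^{-a}$ and $\gamma>\Gamma_N(a+b)$, then
$$\Pr\big(\exists\,y\in G:\ c_N(y,\mathbf Z)<\gamma\big)\ge1-e^{-b}. \tag{3}$$
Indeed, if (3) failed, the complement $E$ of this event would contradict the definition.

The following estimates are classical; see Appendix A.1.

**Lemma 3.1.**

(a) Let $d$ be a metric. Suppose that $\mathcal W^r(\mathbb Q,\mathbb P)\le\varphi(\mathrm{KL}(\mathbb Q))$ whenever $\mathrm{KL}(\mathbb Q)<\infty$, with $\varphi$ concave and nondecreasing. Then $\Gamma_N(s)\le2^r\varphi(s/(2N))$. In particular, $T_r(\sigma)$ gives $\Gamma_N(s)\le(2\sigma^2s/N)^{r/2}$.

(b) Let $d$ be the Euclidean metric on $\mathbb R^n$ and $r=2$. Suppose that the Poincaré inequality $\mathrm{Var}_{\mathbb P}f\le\sigma^2\mathrm E_{\mathbb P}|\nabla f|^2$ holds for all bounded smooth $f$ with bounded derivatives. Then $\Gamma_N(s)\le C\sigma^2(1+s)^2/N$.

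(c) If $d\le D$ is any bounded cost, then $\Gamma_N(s)\le D^r\sqrt{s/N}$ for every $\mathbb P$.

### 3.1 Upper bound for a class of losses

We first replace loss values by ranks. To break ties, write $\xi=(z,u)\in\mathcal Z\times[0,1]$ and let $\tilde{\mathbb P}$ be the product of $\mathbb P$ and the uniform law. Define
$$T_\beta(\xi)=\mathbb P\big(\ell_\beta>\ell_\beta(z)\big)+u\,\mathbb P\big(\ell_\beta=\ell_\beta(z)\big).$$
Under $\tilde{\mathbb P}$, the rank $T_\beta$ is uniform on $[0,1]$. Small ranks correspond to large losses:
$$T_\beta(\xi)<\mathbb P(\ell_\beta>a)\quad\Longrightarrow\quad\ell_\beta(z)>a. \tag{4}$$

We need a double-sampling estimate in the style of Vapnik and Chervonenkis (1971). Its proof is in Appendix A.2.

**Lemma 3.2.** Let $\mathcal D$ be a Borel-parametrized family of sets of VC dimension at most $V$, each of probability at most $\zeta\le1/100$. The probability that some member of $\mathcal D$ contains all of $2V$ independent points is at most $(100\zeta)^V$.

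The next proposition constructs the favorable samples. It makes no use of the cost.

**Proposition 3.1.** Let $0<\eta\le V/(2N)$. The set $\mathcal B$ can be covered by at most $\frac12\eta^{-18V}$ cells with the following property. Each cell has a Borel set $G\subset\mathcal Z^N$ with $\mathbb P^N(G)\ge\eta^{10V}$ such that, for all $y\in G$, all $\beta$ in the cell, and all $a$ with $p:=\mathbb P(\ell_\beta>a)>2\eta$,
$$\#\{i:\ell_\beta(y_i)>a\}\ \ge\ \min\big\{N-2V,\ \max\{4V,\ Np+2V\}\big\}. \tag{5}$$

**Proof.** Note that $\eta\le1/16$, and put $\zeta=\eta^{16}$.

*Step 1: the cells.* Let $\tilde R_\beta$ consist of the pairs $(\xi,\xi')$ such that either $\ell_\beta(z')>\ell_\beta(z)$, or $\ell_\beta(z')=\ell_\beta(z)$ and $u'<u$. Then
$$T_\beta(\xi)=\tilde{\mathbb P}\{\xi':(\xi,\xi')\in\tilde R_\beta\}.$$
When $u'\ge u$, membership in $\tilde R_\beta$ means $(z,z')\in R_\beta$. When $u'<u$, it means $(z',z)\notin R_\beta$. Hence the family $\{\tilde R_\beta\}$ has VC dimension at most $V$.

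By Haussler (1995), for any probability measure $\mu$, such a family contains a $\zeta$-net for the distance $\mu(A\triangle B)$ of size at most $e(V+1)(2e/\zeta)^V$. This size is at most $(30/\zeta)^V\le\frac12\eta^{-18V}$. Take $\mu=\tilde{\mathbb P}^2$. For each center $\beta_0$ of the net, its cell is
$$\{\beta:\tilde{\mathbb P}^2(\tilde R_\beta\triangle\tilde R_{\beta_0})\le\zeta\}.$$
Fix one cell, and let $\xi_1,\dots,\xi_N$ be independent with law $\tilde{\mathbb P}$.

*Step 2: few ranks change within a cell.* Say that $\beta$ *displaces* $\xi$ if $T_\beta(\xi)>T_{\beta_0}(\xi)+\eta$. In that case, an independent $\xi'\sim\tilde{\mathbb P}$ satisfies $(\xi,\xi')\in\tilde R_\beta\setminus\tilde R_{\beta_0}$ with probability greater than $\eta$.

Fix $2V$ indices and give each of the corresponding points an independent partner. If some $\beta$ in the cell displaces all these points, then with conditional probability at least $\eta^{2V}$ all $2V$ pairs lie in $\tilde R_\beta\setminus\tilde R_{\beta_0}$. These differences form a family of VC dimension at most $V$, and each has measure at most $\zeta$.

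Let $F$ be the event that some $\beta$ in the cell displaces at least $2V$ of the $N$ points. Lemma 3.2 and a union bound give
$$\Pr(F)\le\binom N{2V}\eta^{-2V}(100\zeta)^V\le(100\eta^{12})^V\le\eta^{10V},$$
where we used $\binom N{2V}\le(eN/(2V))^{2V}\le\eta^{-2V}$.

*Step 3: favorable ranks for the center.* Put $m=N-6V$. Let $H$ be the event that

- $T_{\beta_0}(\xi_i)\le\eta$ for $i\le6V$, and
- for each $k\le m$, the $k$-th smallest of the other $m$ ranks is at most $k/N$.

For $m$ independent uniform variables, the probability that the $k$-th smallest is at most $k/m$ for every $k$ equals $(m+1)^{m-1}/m^m$. This is the count of parking functions (Konheim and Weiss 1966). Therefore
$$\Pr(H)=\eta^{6V}\Big(\frac mN\Big)^m\frac{(m+1)^{m-1}}{m^m}\ge\frac{\eta^{6V}e^{-6V}}N\ge2\eta^{10V}.$$
The last step uses $e^{-6}\ge2\eta^3$ and $N\le(2N/V)^V\le\eta^{-V}$.

Thus $\Pr(H\setminus F)\ge\eta^{10V}$. Take a Borel subset of $H\setminus F$ with the same probability and project it to $\mathcal Z^N$. Let $G$ be a Borel subset of the projection with the same measure as the projection.

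*Step 4: counting.* On $H$, the first $6V$ points satisfy $T_{\beta_0}+\eta<p$. Since $N\eta+1\le2V$, so do at least $\min\{m,(Np-2V)_+\}$ of the others. Outside $F$, fewer than $2V$ of these points are displaced by $\beta$. The remaining ones have $T_\beta<p$, and hence loss greater than $a$ by (4). Their number is at least $4V+\min\{m,(Np-2V)_+\}$, which is (5). $\square$

We can now prove the main upper bound.

**Theorem 3.1.** Let $d$ be any cost, $r\ge1$, and $\mathbb P$ any distribution. Suppose that the ranking dimension is at most $V$, that $N\ge8V$, and that
$$\delta^r>\sum_{j\ge1}2^{-j}\,\Gamma_N\big(t+29V\log(2^jN/V)\big). \tag{6}$$
With probability at least $1-e^{-t}$, the following statements hold for every $\beta\in\mathcal B$.

(a) There is $\mathbb Q_\beta\in\mathfrak M(\delta)$ such that, for all $a\in\mathbb R$ and $p=\mathbb P(\ell_\beta>a)$,
$$\mathbb Q_\beta(\ell_\beta>a)\ \ge\ \Psi(p):=\min\{2p,\ p+\varepsilon,\ 1-\varepsilon\}.$$

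(b) If $d$ is a metric, there is $\mathbb Q'_\beta\in\mathfrak M(2\delta+\rho\varepsilon^{1/r})$ such that
$$\mathbb Q'_\beta(\ell_\beta>a)\ge\mathbb P(\ell_\beta>a)\qquad\text{for all }a\in\mathbb R.$$

**Proof.** (a) Let $\theta=V/N$ and $\eta_j=2^{-j}\theta$. Choose $\gamma_j>\Gamma_N(t+29V\log(1/\eta_j))$ with $\sum_j2^{-j}\gamma_j\le\delta^r$.

Apply Proposition 3.1 at each scale $\eta_j$. By (3), each resulting set $G$ contains a point $y$ with $c_N(y,\mathbf Z)<\gamma_j$, except with probability at most $e^{-t}\eta_j^{19V}$. The sum of these probabilities over all cells and scales is at most $\frac12e^{-t}\sum_j\eta_j^V\le\frac12e^{-t}$.

Outside this exceptional event, fix $\beta$. For each $j$, choose a cell containing $\beta$ and such a point $y^j$ in its set $G$. Define
$$\mathbb Q_\beta=\sum_{j\ge1}2^{-j}\,\mathbb P_{y^j}.$$
Sending mass $2^{-j}/N$ from $Z^{(i)}$ to $y^j_i$ has total cost at most $\delta^r$, so $\mathbb Q_\beta\in\mathfrak M(\delta)$.

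If $p>\theta$, then (5) applies at every scale and gives $\mathbb Q_\beta(\ell_\beta>a)\ge\min\{1-\varepsilon,p+\varepsilon\}$.

If $0<p\le\theta$, let $J\ge2$ be the least index with $2\eta_J<p$. By minimality, the scales $j\ge J$ have total weight $2^{1-J}\ge p/(2\theta)$. At each of them, (5) gives $\mathbb P_{y^j}(\ell_\beta>a)\ge4\theta$. Hence $\mathbb Q_\beta(\ell_\beta>a)\ge2p$. The case $p=0$ is trivial.

(b) For each index set $I$ of size $2V$, the set $\{y:y_i\in A_0\text{ for all }i\in I\}$ has probability at least $4^{-V}$. Apply (3) to it with $b=t+\log\big(2\binom N{2V}\big)$. We may take $\gamma=\delta^r$, because
$$V\log4+b\le t+29V\log(2N/V).$$
By Minkowski's inequality, outside a further event of probability at most $\frac12e^{-t}$,
$$\Big(\frac1N\sum_{i\in I}d^r(z^*,Z^{(i)})\Big)^{1/r}\le\delta+\rho\varepsilon^{1/r}\qquad\text{for all }z^*\in A_0\text{ and }|I|=2V. \tag{7}$$

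Let $\Lambda$ be the increasing union of the sets $\{\ell_\beta\le a\}$ whose $\mathbb P$-measure is less than $\varepsilon$. Then $\mathbb P(\Lambda)\le\varepsilon\le1/4$, and part (a) gives $\mathbb Q_\beta(\Lambda)\le\varepsilon$. Choose $z^*\in A_0\setminus\Lambda$. Obtain $\mathbb Q'_\beta$ from $\mathbb Q_\beta$ by moving all mass in $\Lambda$ to $z^*$. This move only increases the loss.

If $p>1-\varepsilon$, then $\{\ell_\beta\le a\}\subset\Lambda$, so $\mathbb Q'_\beta(\ell_\beta>a)=1$. Otherwise, $\mathbb Q'_\beta(\ell_\beta>a)\ge\Psi(p)\ge p$.

In the coupling from part (a), the redirected mass is at most $1/N$ from each observation and at most $2V/N$ in total. By (7), sending it to $z^*$ costs at most $(\delta+\rho\varepsilon^{1/r})^r$. The rest of the coupling costs at most $\delta^r$. Thus $\mathcal W(\mathbb Q'_\beta,\mathbb P_N)\le2\delta+\rho\varepsilon^{1/r}$. $\square$

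**Remark 3.1.** If $d\le D$ is any bounded cost, the redirection costs at most $\varepsilon D^r$. By Lemma 3.1(c), full dominance then holds for every $\mathbb P$ with budget $D^r(\sqrt{K/N}+\varepsilon)$. This gives the rate of Le and Malick (2025), up to a logarithm, without continuity or nondegeneracy.

**Corollary 3.1.** Suppose that $\mathbb P$ satisfies $T_r(\sigma)$ with $r\in[1,2]$. Set
$$\delta_0=\sigma\sqrt{2K/N},\qquad\delta_1=2\delta_0+\rho\varepsilon^{1/r}\le(3\sigma+\rho)\sqrt{K/N}.$$
With probability at least $1-e^{-t}$, the following hold for every $\beta$.

(a) If $\ell_\beta$ is integrable, then $\mathrm E_{\mathbb P}[\ell_\beta]\le\mathcal S_{\delta_1}(\beta)$.

(b) If $\ell_\beta\ge0$, then $(1-\varepsilon)\mathrm E_{\mathbb P}[\ell_\beta]\le\mathcal S_{\delta_0}(\beta)$. The factor $1-\varepsilon$ can be dropped whenever $\mathbb P\big(\ell_\beta\le\frac12\mathrm E_{\mathbb P}[\ell_\beta]\big)\ge2\varepsilon$.

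**Proof.** Lemma 3.1(a), Jensen's inequality and $\sum_jj2^{-j}=2$ show that $\delta_0$ satisfies (6). Part (a) follows from stochastic dominance.

For (b), write $p(a)=\mathbb P(\ell_\beta>a)$ and $\mu=\int_0^\infty p(a)\,\mathrm da$. Then $\mathcal S_{\delta_0}(\beta)\ge\int_0^\infty\Psi(p(a))\,\mathrm da$. The bound $\Psi(p)\ge(1-\varepsilon)p$ gives the first claim, and also the second if $\mu=\infty$. If $\mu<\infty$, use
$$\Psi(p)\ge p+\varepsilon p-2\varepsilon\mathbf 1\{p>1-2\varepsilon\}.$$
Under the stated condition, the indicator vanishes for $a\ge\mu/2$. The integral is therefore at least $\mu$. $\square$

The quantity $\rho$ may grow with the dimension; it is of order $\sqrt n$ for a standard Gaussian. Part (b) does not involve $\rho$. Its extra condition asks only that a fraction $4V/N$ of the population incur at most half the mean loss.

### 3.2 Upper bound for a single loss

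For one expected loss, both the logarithm and $\rho$ disappear. We use the inequality of Feige (2006): if $X_1,\dots,X_m$ are independent and nonnegative, with means at most $1$, then
$$\Pr\Big(\sum_iX_i<\sum_i\mathrm EX_i+1\Big)\ge\frac1{13}. \tag{8}$$

**Theorem 3.2.** Let $d$ be any cost and $f$ any $\mathbb P$-integrable Borel loss. If
$$\delta^r>\sum_{j\ge1}2^{-j}\,\Gamma_N(t+6+2j),$$
then $\mathrm E_{\mathbb P}f\le\mathcal S_\delta(f)$ with probability at least $1-e^{-t}$.

**Proof.** Let $T$ be the rank of $f$. Set $b=\inf\{a:\mathbb P(f>a)\le1/(2N)\}$ and $\mu=\mathrm E_{\mathbb P}(b-f)_+$. For fixed $j\ge1$, consider the events
$$H_i=\Big\{T(\xi_i)<2^{-j}/N,\quad\sum_{k\ne i}(b-f(z_k))_+\le N\mu\Big\},\qquad i=1,\dots,N.$$
The second condition has probability at least $1/13$, by (8) if $\mu>0$ and trivially if $\mu=0$. The number of events that occur thus has mean at least $2^{-j}/13$. Its second moment is at most $2^{-j}+4^{-j}\le2^{1-j}$.

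By the Cauchy–Schwarz inequality, $\bigcup_iH_i$ has probability at least $2^{-j}/338\ge2^{-j}e^{-6}$. Let $G_j$ be its projection to $\mathcal Z^N$.

Apply (3) to each $G_j$ with failure probability $2^{-j}e^{-t}$. As before, with probability at least $1-e^{-t}$ there are $y^j\in G_j$ such that $\mathbb Q=\sum_j2^{-j}\mathbb P_{y^j}$ belongs to $\mathfrak M(\delta)$.

On $H_i$, implication (4) gives $f(z_i)\ge b$. Hence $\mathrm E_{\mathbb Q}(b-f)_+\le\mu$.

For $a\ge b$, we have $p=\mathbb P(f>a)\le1/(2N)$. The scales with $2^{-j}/N\le p$ have total weight at least $Np$, and each supplies a point with $f>a$. Thus $\mathbb Q(f>a)\ge p$. Integrating gives $\mathrm E_{\mathbb Q}(f-b)_+\ge\mathrm E_{\mathbb P}(f-b)_+$.

The identity $f=b+(f-b)_+-(b-f)_+$ finishes the proof. $\square$

### 3.3 Necessary and sufficient conditions

**Definition 3.2 (Optimal radii).** Let $\delta^*(N,t)$ be the infimum of the radii $\delta$ such that, for each bounded Borel loss $f$, the inequality $\mathrm E_{\mathbb P}f\le\mathcal S_\delta(f)$ holds with probability at least $1-e^{-t}$. Let $\delta^*(N,V,t)$ be the corresponding infimum for the simultaneous certificate (2), required of every class of bounded losses with ranking dimension at most $V$.

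Both radii may depend on $\mathbb P$, and $\delta^*(N,t)\le\delta^*(N,V,t)$. We compare them with the modulus
$$\omega(s)=\sup\{\mathcal W(\mathbb Q,\mathbb P):\mathrm{KL}(\mathbb Q)\le s\}.$$
The following growth bound is proved in Appendix A.3.

**Lemma 3.3.** Let $d\le D$ be a metric and $r\in[1,2]$. For all $s\ge0$ and $s_0>0$,
$$\omega(s)^r\le8(1+9s/s_0)\,\omega(s_0)^r+8sD^r.$$

**Theorem 3.3.** Let $d$ be a metric and $r\in[1,2]$.

(a) If $d\le D$, then for every $\mathbb P$ and $t\ge20$,
$$\omega\Big(\frac t{26N}\Big)^r-\frac{D^r}N\ \le\ \delta^*(N,t)^r\ \le\ C\Big[\omega\Big(\frac t{26N}\Big)^r+\frac{D^rt}N\Big],$$
and
$$\delta^*(N,V,t)^r\le C\Big[\omega\Big(\frac KN\Big)^r+\frac{D^rK}N\Big].$$

(b) Whether or not $d$ is bounded, the following are equivalent:

- (i) $\mathbb P$ satisfies $T_r(\sigma)$ for some $\sigma$.
- (ii) For some $\kappa$, we have $\delta^*(N,t)\le\kappa\sqrt{t/N}$ for all $N$ and all $t\ge1$.
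- (iii) For some $\kappa$, we have $\delta^*(N,V,t)\le\kappa\sqrt{K/N}$ for all $V\ge1$, $N\ge8V$ and $t\ge1$.

(c) Let $d$ be the Euclidean metric on $\mathbb R^n$, let $r=2$, and fix $t\ge2$. Then $\sup_N\sqrt N\,\delta^*(N,t)<\infty$ if and only if $\mathbb P$ satisfies a Poincaré inequality. If its constant is $\sigma^2$, then also $\delta^*(N,V,t)\le C(\sigma K+\rho\sqrt V)/\sqrt N$.

**Proof.** *Upper bounds.* For (a), use the affine function of $s$ from Lemma 3.3 as $\varphi$ in Lemma 3.1(a). Theorem 3.2 gives $\delta^*(N,t)^r\le4\varphi((t+10)/(2N))$, and we choose $s_0=t/(26N)$. The sum in (6) is at most $4\varphi(K/(2N))$. Choosing $s_0=K/N$ and $\rho\le D$ in Theorem 3.1(b) gives the bound for classes.

In (b), assume (i). Theorem 3.2 gives (ii) with $\kappa=5\sigma$, and Corollary 3.1 gives (iii). The upper bounds in (c) follow by inserting Lemma 3.1(b) into Theorems 3.1 and 3.2.

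*Two tools for the lower bounds.* By Kantorovich duality (Villani 2009, Theorem 5.10), $\mathcal W^r(\mathbb P,\mathbb Q)$ is the supremum of $\mathrm E_{\mathbb P}f-\mathrm E_{\mathbb Q}g$ over bounded continuous pairs with $f(z')-g(z)\le d^r(z',z)$. Every bounded Borel pair obeying this constraint satisfies
$$\mathcal S_\delta(f)\le\delta^r+\mathrm E_{\mathbb P_N}g. \tag{9}$$
Also, the data processing inequality for relative entropy gives, for every event $A$ with $\mathbb Q^N(A)>0$,
$$\mathbb P^N(A)\ge\exp\Big(-\frac{N\,\mathrm{KL}(\mathbb Q)+\log2}{\mathbb Q^N(A)}\Big). \tag{10}$$

*Lower bound in (a).* Suppose that $\delta^r<\omega(t/(26N))^r-D^r/N$. Choose $\mathbb Q$ with $\mathrm{KL}(\mathbb Q)\le t/(26N)$ and a pair with
$$\mathrm E_{\mathbb P}f-\mathrm E_{\mathbb Q}g>\delta^r+D^r/N.$$
We may replace $g$ by the smaller function $\sup_{z'}\{f(z')-d^r(z',\cdot)\}$, whose oscillation is at most $D^r$.

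Apply (8) to $(g-\inf g)/D^r$. The event $A=\{\mathrm E_{\mathbb P_N}g<\mathrm E_{\mathbb Q}g+D^r/N\}$ then satisfies $\mathbb Q^N(A)\ge1/13$. By (10),
$$\mathbb P^N(A)\ge e^{-t/2-13\log2}>e^{-t}.$$
By (9), the certificate for $f$ fails on $A$.

*Necessity in (b).* Let $\mathrm{KL}(\mathbb Q)=s<s'<\infty$, and suppose that $\mathcal W(\mathbb Q,\mathbb P)>\delta>\kappa\sqrt{s'}$. Either (ii), or (iii) with $V=1$, gives $\delta>\delta^*(N,Ns')$ for large $N$.

Choose a pair with $\mathrm E_{\mathbb P}f-\mathrm E_{\mathbb Q}g>\delta^r$. By (9), the certificate fails on $A_N=\{\delta^r+\mathrm E_{\mathbb P_N}g<\mathrm E_{\mathbb P}f\}$, so $\mathbb P^N(A_N)\le e^{-Ns'}$. On the other hand, $\mathbb Q^N(A_N)\to1$, so (10) gives $\mathbb P^N(A_N)\ge e^{-Ns-o(N)}$. This is a contradiction. Letting $s'\downarrow s$ proves $T_r(\kappa)$.

*Necessity in (c).* Take $\kappa>\sup_N\sqrt N\,\delta^*(N,t)$ and $\delta=\kappa/\sqrt N$. Let $f$ be bounded and smooth, with bounded derivatives and positive variance. Taylor's formula and the Cauchy–Schwarz inequality give
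$$\mathcal S_\delta(f)\le\mathrm E_{\mathbb P_N}f+\delta\big(\mathrm E_{\mathbb P_N}|\nabla f|^2\big)^{1/2}+\delta^2\|\nabla^2f\|_\infty.$$
Let $\Phi$ be the standard normal distribution function. The central limit theorem yields
$$\Phi\Big(\kappa\sqrt{\mathrm E_{\mathbb P}|\nabla f|^2/\mathrm{Var}_{\mathbb P}f}\Big)\ge1-e^{-2}>\Phi(1).$$
Hence $\mathrm{Var}_{\mathbb P}f\le\kappa^2\mathrm E_{\mathbb P}|\nabla f|^2$. $\square$

The additive terms in part (a) do not affect the rate. If $\mathbb P$ is not a point mass, choose a centered 1-Lipschitz function $g$ with positive variance. The density $1+\sqrt s\,g/D$ shows that $\omega(s)\ge\sqrt s\,\mathrm{Var}_{\mathbb P}(g)/D$ for $s\le1$. Consequently,
$$\delta^*(N,t)\asymp\omega(t/N)\qquad\text{for }t_0\le t\le N,$$
where $t_0$ and the implied constants depend only on $\mathbb P$ and $d$. By Lemma 3.3, $\delta^*(N,V,t)$ has the same order if, in addition, $t\ge V\log(N/V)$.

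For instance, suppose that the support is bounded and splits into two parts at positive distance, as it does for labeled data with a positive finite cost for changing a label. Reweighting the parts and applying Pinsker's inequality give $\omega(s)\asymp s^{1/(2r)}$. The slower rate $N^{-1/(2r)}$ is then unavoidable for general losses.

The next two examples concern the sharpness of Corollary 3.1 for $r=2$. Their proofs are in Appendix B.

**Example 3.1 (The rate is optimal).** For all $V\ge5$ and $N\ge8V$, there is a distribution on a subset of a Euclidean unit ball that satisfies $T_2(3)$ and has
$$\delta^*(N,V,t)\ge c\sqrt{K/N}\qquad\text{for }1\le t\le N.$$

**Example 3.2 (The dependence on $\rho$ cannot be deleted).** There is a universal $\sigma_0$ with the following property. For all integers $R,N\ge1$, there exist a compact metric space, a distribution satisfying $T_2(\sigma_0)$, and a class of $\{0,1\}$-valued losses of ranking dimension at most $6$, such that (2) fails for every sample whenever $\delta<R/\sqrt{2N}$.

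Thus no radius depending only on $(\sigma,N,V,t)$ gives (2) for all classes. Some exception for the lowest quantiles, as in Theorem 3.1(a), is necessary.

## 4 Applications to loss classes and regularized models

### 4.1 Classes of finite ranking dimension

If $\ell_\beta=h\circ\phi_\beta$ with $h$ nondecreasing, it suffices to bound the ranking dimension of the scores $\phi_\beta$. Indeed, both conclusions of Theorem 3.1 pass from the sets $\{\phi_\beta>a\}$ to the sets $\{\phi_\beta\ge a\}$ by taking limits. They therefore hold for all such $h$ simultaneously.

**Example 4.1 (Parametric and binary losses).** Scores in a $k$-dimensional vector space have ranking dimension at most $k$, since the differences $\phi_\beta(z')-\phi_\beta(z)$ lie in a space of dimension at most $k$.

Suppose next that $\beta\in\mathbb R^k$ and that the score is computed with $\tau$ arithmetic operations and comparisons. Comparing two scores takes $2\tau+1$ operations, so the bound of Goldberg and Jerrum (1995) gives $V=O(k\tau)$. This covers Huber, quantile, truncated pinball, newsvendor and clustering losses.

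Finally, indicators of a class of VC dimension $v\ge1$ have ranking dimension less than $5v$. By Sauer's lemma, they produce at most $(10e)^v<2^{5v}$ patterns on $5v$ pairs.

**Example 4.2 (Deep networks).** Let $f_\beta$ be a ReLU network with $W$ weights and $L$ layers, and let $\ell((x,y);\beta)=h(|y-f_\beta(x)|)$ with $h$ nondecreasing. Two scores can be compared by a ReLU network with $O(W)$ weights and $L+O(1)$ layers. Hence $V=O(WL\log W)$ by Bartlett et al. (2019).

Under $T_r(\sigma)$, the certificate (2) therefore holds for all integrable losses in the class, at a radius of order
$$(\sigma+\rho)\sqrt{\frac{WL\log W\,\log N+t}{N}}.$$
No bound on the weights is needed, and $h$ may be discontinuous.

### 4.2 Regularized estimators

The equivalence between robustness and regularization now comes with a rule for the penalty parameter.

**Corollary 4.1.** Assume $T_r(\sigma)$, and suppose that all losses are integrable.

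(a) With probability at least $1-e^{-t}$, every $\beta$ with a weak Lipschitz constant $L_\beta$ as in (1) satisfies
$$\big(\mathrm E_{\mathbb P}[\ell_\beta]\big)^{1/r}\le\big(\mathrm E_{\mathbb P_N}[\ell_\beta]\big)^{1/r}+L_\beta\,\delta_1.$$

(b) Let $\hat\beta$ minimize $\mathcal S_{\delta_1}$, and fix a decision $\beta^\circ$ whose loss is $L^\circ$-Lipschitz. With probability at least $1-2e^{-t}$,
$$\mathrm E_{\mathbb P}[\ell_{\hat\beta}]\le\mathcal S_{\delta_1}(\hat\beta)\le\mathrm E_{\mathbb P}[\ell_{\beta^\circ}]+2L^\circ\delta_1.$$

**Proof.** Part (a) combines Corollary 3.1(a) with (1).

For (b), since $\mathcal W_{d,1}\le\mathcal W_{d,r}$,
$$\mathcal S_{\delta_1}(\hat\beta)\le\mathcal S_{\delta_1}(\beta^\circ)\le\mathrm E_{\mathbb P_N}[\ell_{\beta^\circ}]+L^\circ\delta_1.$$
The inequality $T_r(\sigma)$ implies $T_1(\sigma)$. The latter gives $\mathrm E_{\mathbb P}e^{\lambda g}\le e^{\lambda^2\sigma^2/4}$ for centered 1-Lipschitz $g$ (Bobkov and Götze 1999). By Chernoff's bound, with probability at least $1-e^{-t}$, the empirical risk of $\beta^\circ$ exceeds its true risk by at most $L^\circ\sigma\sqrt{t/N}\le L^\circ\delta_1$. Combine this with Corollary 3.1(a). $\square$

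In (a), the constant $L_\beta$ may depend on the data. In (b), only the comparator needs to be Lipschitz.

## 5 Extension to risk measures

Call a risk measure $\mathcal R$ *monotone and law-invariant* if it is a function of the law of the loss that respects first-order stochastic dominance. Examples include value-at-risk, conditional value-at-risk, distortion risk measures and higher moment coherent risk measures.

**Corollary 5.1.** Assume $T_r(\sigma)$. With probability at least $1-e^{-t}$, the following hold simultaneously for all $\beta$.

(a) For every monotone law-invariant $\mathcal R$, with values in $[-\infty,\infty]$,
$$\mathcal R^{\mathbb P}(\ell_\beta)\le\sup_{\mathbb Q\in\mathfrak M(\delta_1)}\mathcal R^{\mathbb Q}(\ell_\beta).$$

(b) For $\mathrm{VaR}_\alpha$ and $\mathrm{CVaR}_\alpha$ with $2V/N<\alpha<1$, the same inequality holds at the dimension-free radius $\delta_0$.

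(c) If $\sup_{\mathbb Q\in\mathfrak M(\delta_0)}\mathbb Q(\ell_\beta>0)\le\alpha<1-2V/N$, then $\mathbb P(\ell_\beta>0)\le\alpha$.

**Proof.** Part (a) follows from Theorem 3.1(b). Theorem 3.1(a) gives
$$\mathbb Q_\beta(\ell_\beta>a)\ge\min\{\mathbb P(\ell_\beta>a),\,1-\varepsilon\},$$
which proves (c). It also shows that every quantile of level greater than $\varepsilon$ is at least as large under $\mathbb Q_\beta$ as under $\mathbb P$. Since $\mathrm{CVaR}_\alpha$ averages the quantiles above level $\alpha$, part (b) follows. $\square$

## 6 Conclusion

The radius at which WDRO certifies the true risk of general losses is controlled by the concentration of the data distribution and the VC dimension of the loss rankings. For exponents in $[1,2]$, Talagrand's inequality is exactly the condition for the rate $\sqrt{K/N}$. On bounded spaces, the modulus $\omega$ describes the optimal radius even when that inequality fails.

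Theorem 3.1 also applies when $r>2$, but we have not proved a matching lower bound there. The series in (6) can diverge for heavy-tailed data. Our numerical constants are not optimized, and estimating $\sigma$ from the sample is a separate problem.

## Appendix A. Proofs of auxiliary results

### A.1 Proof of Lemma 3.1

(a) We follow Marton (1996). Let $\mathbb P^N(E)=e^{-s_E}$ and draw $X$ from $\mathbb P^N(\cdot\mid E)$. Successively couple the conditional law of $X_i$ given $X_1,\dots,X_{i-1}$ optimally with $\mathbb P$. Measurable choices exist by Villani (2009, Corollary 5.22). This produces $X'\sim\mathbb P^N$.

By the chain rule, the expected relative entropies of these conditional laws sum to $s_E$. Jensen's inequality gives $\mathrm E\,c_N(X',X)\le\varphi(s_E/N)$.

Do the same for $G$, and glue the two couplings along $X'$. If $s_E+s_G\le s$, Minkowski's inequality and the concavity of $\varphi^{1/r}$ give
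$$\inf_{y\in G,\,x\in E}c_N(y,x)^{1/r}\le\varphi(s_E/N)^{1/r}+\varphi(s_G/N)^{1/r}\le2\varphi\big(s/(2N)\big)^{1/r}.$$

(b) The Poincaré inequality tensorizes and implies exponential concentration (Ledoux 2001, Chapters 3 and 5). Thus every 1-Lipschitz function $F$ on $(\mathbb R^n)^N$, with median $m$, satisfies $\mathbb P^N(|F-m|>u)\le Ce^{-cu/\sigma}$. Take $F$ to be the distance to $G$. Both $E$ and $G$ meet $\{|F-m|\le C\sigma(1+s)\}$, so their distance is at most $C\sigma(1+s)$. Finally, $c_N(y,x)=|y-x|^2/N$.

(c) Repeat the argument for (a) with maximal couplings and Pinsker's inequality. The normalized Hamming distance between $E$ and $G$ is at most $\sqrt{s_E/(2N)}+\sqrt{s_G/(2N)}\le\sqrt{s/N}$. Each changed coordinate costs at most $D^r$. $\square$

### A.2 Proof of Lemma 3.2

Let $m=2V$, and extend the sample to $k=\lceil m/\zeta\rceil$ independent points. Suppose that a member of $\mathcal D$ contains the first $m$ points. Conditionally on those points, it contains at most $m$ of the others in expectation. By Markov's inequality, with probability at least $1/2$ it contains at most $3m$ points in total.

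By Sauer's lemma, $\mathcal D$ has at most $(ek/V)^V$ traces on the $k$ points. A trace of size at most $3m$ contains a uniformly random set of $m$ indices with probability at most $(3m/k)^m$. By exchangeability, the probability in the lemma is at most
$$2\Big(\frac{ek}V\Big)^V\Big(\frac{6V}k\Big)^{2V}=2\Big(\frac{36eV}k\Big)^V\le2(18e\zeta)^V\le(100\zeta)^V.\qquad\square$$

### A.3 Proof of Lemma 3.3

We may assume $s>0$. Let $\mathbb Q=w\mathbb P$ with $\mathrm{KL}(\mathbb Q)\le s$. We use the standard bound
$$\int(\sqrt w-1)^2\,\mathrm d\mathbb P\le\mathrm{KL}(\mathbb Q). \tag{11}$$
It implies that $m=\int(w-4)_+\,\mathrm d\mathbb P\le4s$. Let $\mathbb Q'$ have density $\min\{w,4\}+m$. Then $\mathcal W^r(\mathbb Q,\mathbb Q')\le4sD^r$, and
$$\chi^2(\mathbb Q'\,\|\,\mathbb P)\le\int(\min\{w,4\}-1)^2\,\mathrm d\mathbb P\le9s.$$

Put $\lambda=\min\{1,\sqrt{s_0/(9s)}\}$ and $\mathbb Q_\lambda=(1-\lambda)\mathbb P+\lambda\mathbb Q'$. Since relative entropy is at most the $\chi^2$ divergence, $\mathrm{KL}(\mathbb Q_\lambda)\le s_0$. The measures $\mathbb Q_\lambda$ and $\mathbb Q'$ share the part $\lambda\mathbb Q'$, so
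$$\mathcal W(\mathbb P,\mathbb Q')\le\omega(s_0)+(1-\lambda)^{1/r}\,\mathcal W(\mathbb P,\mathbb Q').$$
Hence $\mathcal W(\mathbb P,\mathbb Q')\le r\omega(s_0)/\lambda$. Since $r\le2$, we obtain
$$\mathcal W^r(\mathbb P,\mathbb Q)\le2\big[4\lambda^{-2}\omega(s_0)^r+4sD^r\big].$$
Finally, $\lambda^{-2}\le1+9s/s_0$. $\square$

## Appendix B. Proofs of the examples

Throughout this appendix, $r=2$. Both examples use the following estimate.

**Lemma B.1.** Let $\mathbb P$ be uniform on the star $\{ue_j:0\le u\le1,\ 1\le j\le M\}\subset\mathbb R^M$, with the Euclidean metric. Every probability density $w$ satisfies
$$\mathcal W^2(w\mathbb P,\mathbb P)\le9\int(\sqrt w-1)^2\,\mathrm d\mathbb P.$$

**Proof.** Parametrize leg $j$ by the distance $v\in[0,1]$ from its tip, and let $w_j$ be the restriction of $w$. Put $m_j=\int_0^1w_j$ and $h_j=\|\sqrt{w_j}-1\|_{L^2[0,1]}$. Let $U_j(a)$ be the least $v$ with $\int_0^vw_j\ge a$, and set $U_j(a)=1$ for $a>m_j$.

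For $a\le\min\{m_j,1\}$, match the position $U_j(a)$ with the position $a$. Match the remaining surpluses and deficits arbitrarily. They lie on different legs, so each squared distance is the sum of the squared distances to the origin. The total cost is
$$\frac1M\sum_j\int_0^{\max\{m_j,1\}}\big(U_j(a)-\min\{a,1\}\big)^2\,\mathrm da.$$

The triangle inequality in $L^2[0,v]$ gives $\big|(\int_0^vw_j)^{1/2}-\sqrt v\big|\le h_j$. It follows that $m_j\le(1+h_j)^2$ and $\big|\sqrt{U_j(a)}-\sqrt{\min\{a,1\}}\big|\le h_j$. The $j$-th integral is therefore at most $(1+h_j)^2\min\{4h_j^2,1\}\le9h_j^2$. $\square$

### B.1 Proof of Example 3.1

Let $k=\lfloor V/5\rfloor$, $x=N/k$ and $M=\lceil4N/\log x\rceil$. Take the star with $M$ legs. It satisfies $T_2(3)$ by Lemma B.1 and (11).

For a set $J$ of legs, let $A_J$ be the union of their outer halves. The losses $\mathbf 1_{A_J}$ with $|J|\le k$ have ranking dimension less than $5k\le V$, by Example 4.1.

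If no observation lies on the legs in $J$, then every $\mathbb Q\in\mathfrak M(\delta)$ satisfies $\mathbb Q(A_J)\le4\delta^2$. Since $\mathbb P(A_J)=|J|/(2M)$, the certificate then requires
$$\delta^2\ge|J|/(8M). \tag{12}$$

Each leg is empty with probability $(1-1/M)^N\ge e^{-2N/M}\ge x^{-1/2}$. The number of empty legs thus has mean at least $4k\sqrt x/\log x\ge5k$. Its variance is at most its mean, because the events are pairwise negatively correlated. By Chebyshev's inequality, at least $k$ legs are empty with probability at least $2/3$. Since $M\le5N/\log x$, inequality (12) gives
$$\delta^*(N,V,t)^2\ge\frac{k\log x}{40N}\qquad\text{for }t\ge1.$$

If $\log x\le t\le N$, take instead a single fixed set $J$ of size $\lfloor tM/(2N)\rfloor\ge tM/(4N)$. Its legs are all empty with probability greater than $e^{-t}$, so (12) gives $\delta^*(N,t)^2\ge t/(32N)$. Together, the two bounds give $\delta^*(N,V,t)^2\ge cK/N$. $\square$

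### B.2 Proof of Example 3.2

*The space.* Choose a prime $p\equiv1\pmod4$ with $p\ge\max\{e^R,100N\}$. Let $q$ be the least prime congruent to $1$ modulo $4p^{3R}$. Linnik's theorem on the least prime in a progression gives $\log_pq\le CR$. By quadratic reciprocity, $p$ is a square modulo $q$.

Lubotzky, Phillips and Sarnak (1988) construct, for such primes, a connected $(p+1)$-regular graph on $q(q^2-1)/2$ vertices with the following properties:

- its girth is at least $2\log_pq>6R$;
- its diameter is at most $C\log_pq\le C\log p$;
- its transition matrix $A$ has norm at most $2\sqrt p/(p+1)\le p^{-1/4}$ on mean-zero functions.

Let $\mathcal Z$ be this graph, with each edge an interval of length one, equipped with the path metric. Let $\mathbb P$ be normalized length measure.

*The losses.* For $\beta\in\mathcal Z$, put $\ell(z;\beta)=\mathbf 1\{d(z,\beta)>R\}$. We claim that balls of radius $R$ cannot shatter three points.

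Suppose that three points lie in a ball $B(x,R)$. All paths of length at most $R$ from these points stay in $B(x,2R)$, which is a tree. In a tree, consider the median of the three points and whichever of the three is nearest to it. Any ball containing the other two also contains this point, because the path from the center to one of those two passes through the median. This proves the claim.

By Sauer's lemma, the losses produce at most $106<2^7$ patterns on seven pairs. Their ranking dimension is thus at most $6$.

A ball of radius $R$ meets at most $2(p+1)^{R+1}$ edges, so its probability is at most $1/p\le1/(2N)$. For $\beta=Z^{(1)}$, it follows that
$$\mathrm E_{\mathbb P}[\ell_\beta]\ge1-\frac1{2N},\qquad\mathcal S_\delta(\beta)\le1-\frac1N+\frac{\delta^2}{R^2}.$$
The second bound holds because at most $\delta^2/R^2$ mass can travel farther than $R$. Hence (2) fails when $\delta<R/\sqrt{2N}$.

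*A transport bound in $L^2$.* Let $\mathbb P_v$ be uniform on the edges at vertex $v$, so that $\mathbb P$ is the average of the $\mathbb P_v$. Define $(Bw)(v)=\int w\,\mathrm d\mathbb P_v$. Give the vertices the uniform measure. The adjoint $B^*$ assigns to each edge the average of the values at its endpoints, and $BB^*=(I+A)/2$. Thus $B^*B$ has norm at most $3/4$ on mean-zero functions.

On each star, the path distance is at most $\sqrt2$ times the Euclidean distance of Lemma B.1. Applying that lemma on every star gives, for a probability density $w\in L^2(\mathbb P)$,
$$\mathcal W^2\big(w\mathbb P,(B^*Bw)\mathbb P\big)\le18\operatorname*{avg}_v\int\big(\sqrt w-\sqrt{Bw(v)}\big)^2\,\mathrm d\mathbb P_v\le72\|w-1\|_2^2.$$
The last step uses $|\sqrt{Bw(v)}-1|\le\|\sqrt w-1\|_{L^2(\mathbb P_v)}$ and $|\sqrt w-1|\le|w-1|$. Summing the distances between successive iterates of $B^*B$ yields
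$$\mathcal W(w\mathbb P,\mathbb P)\le34\|w-1\|_2. \tag{13}$$

*Talagrand's inequality.* Let $s=\mathrm{KL}(w\mathbb P)<\infty$. Split $w$ into $w_0=w\mathbf 1\{w\le4\}$ and $w_k=w\mathbf 1\{4^k<w\le4^{k+1}\}$ for $k\ge1$, with masses $m_k$. Since $w\log w-w+1\ge\frac14w\log w$ for $w\ge4$, we have $\sum_{k\ge1}km_k\le Cs$.

For $k\ge1$, replace $w_k$ by
$$w_k'=B^*A^{j_k}Bw_k,\qquad j_k=\lceil6k/\log p\rceil.$$
This moves its mass a distance at most $\min\{j_k+2,\ C\log p\}$. The square of this distance is at most $Ck$, as one sees by treating $k\le\log p$ and $k>\log p$ separately. Therefore $w'=w_0+\sum_{k\ge1}w_k'$ satisfies $\mathcal W^2(w\mathbb P,w'\mathbb P)\le Cs$.

The spectral bound and (11) give
$$\|w_k'-m_k\|_2\le4^{-k}\|w_k\|_2\le2^{1-k}\sqrt{m_k},\qquad\|w_0-m_0\|_2\le\|w_0-1\|_2\le3\sqrt s.$$
Hence $\|w'-1\|_2\le C\sqrt s$. Applying (13) to $w'$ gives $\mathcal W(w\mathbb P,\mathbb P)\le C\sqrt s$, with a universal constant. $\square$
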